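# Exact saddlepoint approximations in exponential families – the four bivariate solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since the work of Daniels in 1980, it has been known that the normal and the inverse Gaussian are the only univariate exponential families whose saddlepoint approximation is exact, and that the gamma joins them if the approximation is renormalized. In several dimensions, only examples have been available. We determine all bivariate families for which the approximation is exact without renormalization. There are four types: the normal family, normal mixtures over an inverse Gaussian, the two-type inverse Gaussian family, and a new family built on confocal ellipses. Among bivariate families with bounded densities, these are also the only ones for which Wilks' theorem holds exactly. When renormalization is allowed, we prove that the variance function must be algebraic.

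## 1. Introduction

Saddlepoint approximations, introduced into statistics by Daniels [12] and developed for random vectors by Barndorff-Nielsen and Cox [6], are a basic tool of higher-order likelihood inference. Their natural setting is an exponential family
$$P_\theta(dx)=e^{\theta'x-K(\theta)}\mu(dx),\qquad \theta\in\Theta,$$
where $\mu$ is a measure on $\mathbb R^d$ not concentrated on a hyperplane, and $\Theta\neq\emptyset$ is the interior of the domain of $K$. Throughout, families are *steep*: $\nabla K$ maps $\Theta$ diffeomorphically onto the interior $\Omega$ of the convex support of $\mu$ [2].

The Legendre transform $\varphi$ of $K$ is the *rate function*. It determines the family, and adding an affine function to it leaves the family unchanged. Put
$$D(x,\theta):=\varphi(x)-\theta'x+K(\theta),\qquad g(x):=\{\det\varphi''(x)\}^{1/2}.$$
The saddlepoint approximation to the density of the mean $\bar X_n$ of $n$ observations from $P_\theta$ is
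$$\hat f_n(x;\theta):=(n/2\pi)^{d/2}g(x)e^{-nD(x,\theta)},\qquad x\in\Omega .\tag{1.1}$$

Occasionally (1.1) involves no error at all, and it is natural to ask when. For $d=1$, the answer is due to Daniels [13] and Blæsild and Jensen [9]: (1.1) is exact only for the normal and inverse Gaussian families, and exact up to a constant factor only for these two and the gamma. Bartlett *et al.* [7] solve a dual univariate problem that arises in sequential prediction.

For $d\geq2$, the literature offers constructions. Barndorff-Nielsen [3] shows that the renormalized formula is exact in transformation models. Barndorff-Nielsen and Blæsild [4, 5] combine normal, gamma and inverse Gaussian laws recursively, each variable being drawn conditionally on earlier ones. The multivariate inverse Gaussian law of Minami [17] is also of that kind. We know of no characterization in any dimension above one. The univariate proofs solve the differential equations given by the first two correction terms to (1.1), and already for $d=2$ these are nonlinear partial differential equations of orders four and six.

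Our aim is to settle the bivariate problem for the approximation (1.1) itself. The answer has four types, and shows that recursive constructions do not exhaust the exact families. For the renormalized approximation we obtain a necessary condition, but not a complete list.

Instead of solving the differential equations, we show that exactness forces the graph of $K$ to be an algebraic surface with reducible tangent plane sections. A classical theorem then identifies the surface. Three ingredients are adapted from other fields. Formal Laplace expansions and their inversion are used by Etingof *et al.* [15] to study elementary Fourier transforms. Counting dimensions in a filtered module of functions goes back to Bernstein [8]. Monodromy of vanishing cycles is the standard tool for questions on volumes of sections; see Vassiliev [19], and Agranovsky [1] for the connection of such questions with finite stationary phase expansions.

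Section 2.1 gives a geometric criterion for exactness in any dimension, which Section 2.2 applies to two classes of examples. The bivariate classification is stated and proved in Section 3.1, and illustrated in Section 3.2. Section 4 concludes.

## 2. The general setup

### 2.1. Exactness as a property of volumes

We consider two forms of exactness. Each holds for all $\theta$ as soon as it holds for one.

**Assumption (E).** For infinitely many $n$, there is a constant $c_n$ such that $\bar X_n$ has density $\hat f_n/c_n$.

**Assumption (E$^+$).** Assumption (E) holds with $c_n=1$.

Let $\varphi$ be any real analytic function with positive definite Hessian on an open convex set $\Omega$. Define its Legendre transform $K$ on $\nabla\varphi(\Omega)$, and define $D$ and $g$ as above. For small $t>0$, let $\Delta(x,t)$ be the component of $\{\theta: D(x,\theta)\le t\}$ containing $\nabla\varphi(x)$. It is the projection of the section cut from the epigraph of $K$ at height $t$ above a tangent plane.

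**Proposition 2.1.** *The function $\varphi$ is the rate function of a family with mean domain $\Omega$ satisfying (E$^+$) if and only if the following two conditions hold.*

*(B) $\varphi$ tends to infinity at every boundary point of $\Omega$.*

*(V) For every $x$ in some nonempty open set, $t^{-d/2}\operatorname{vol}\Delta(x,t)$ does not depend on $t$ for small $t$.*

*In that case (1.1) is exact for all $n$, the family is infinitely divisible, and*
$$\int_{D(x,\theta)\le t}g(x)\,dx=\frac{(2\pi t)^{d/2}}{\Gamma(d/2+1)}\qquad\text{for all }t>0\text{ and all }\theta .\tag{2.1}$$

Since $2nD(\bar X_n,\theta)$ is the likelihood ratio statistic for a simple hypothesis, the criterion also tells when Wilks' theorem is exact.

**Corollary 2.1.** *Under (E$^+$), $2nD(\bar X_n,\theta)$ is $\chi^2_d$ under $P_\theta$ for all $n$ and $\theta$. Conversely, a family with bounded densities that has this property satisfies (E$^+$).*

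**Proof of Proposition 2.1.** Laplace's method, with the integrands cut off near the zero of $D$, gives as $h\downarrow0$
$$(2\pi h)^{-d/2}\!\int e^{-D/h}f(x)\,dx\sim \mathcal Lf=\sum_j h^j\mathcal L_jf,\qquad (2\pi h)^{-d/2}\!\int e^{-D/h}F(\theta)\,d\theta\sim \mathcal MF=\sum_j h^j\mathcal M_jF .$$
Once $x$ and $\theta=\nabla\varphi(x)$ are identified, $\mathcal L_j$ and $\mathcal M_j$ are differential operators whose coefficients depend on finitely many derivatives of $\varphi$. In particular, $\mathcal L_0f=f/g$ and $\mathcal M_0F=gF$. We let $\mathcal L$ and $\mathcal M$ act on formal power series in $h$.

For analytic $F$ and small $t$, the analytic Morse lemma gives the convergent expansion
$$\int_{\Delta(x,t)}F\,d\theta=(2\pi)^{d/2}\sum_j\frac{t^{d/2+j}}{\Gamma(d/2+j+1)}\,\mathcal M_jF(x).\tag{2.2}$$
The same formula holds for $\mathcal L$, with $x$ and $\theta$ exchanged. By analyticity, (V) is therefore equivalent to $\mathcal M1=g$ on all of $\Omega$.

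Write $\varphi_i$ and $K_i$ for partial derivatives. Differentiation under the integral sign and integration by parts give
$$\begin{aligned}\mathcal Lx_i&=(K_i+h\partial_{\theta_i})\mathcal L, &\mathcal L(\varphi_i-h\partial_{x_i})&=\theta_i\mathcal L,\\ \mathcal M\theta_i&=(\varphi_i+h\partial_{x_i})\mathcal M, &\mathcal M(K_i-h\partial_{\theta_i})&=x_i\mathcal M .\end{aligned}\tag{2.3}$$
Let $\mathcal M^-:=\sum_j(-h)^j\mathcal M_j$. By (2.3), $\mathcal M^-\mathcal L$ commutes with each $x_i$, so it is a multiplication operator. It also commutes with each $\varphi_i-h\partial_{x_i}$, so the multiplier does not depend on $x$.

This argument applies to every smooth $\varphi$ with positive definite Hessian. Such a function can be made quadratic outside a small ball without being changed near the centre, and for a quadratic the multiplier is 1. Hence $\mathcal M^-\mathcal L$ is the identity. As $\mathcal M^-$ is injective,
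$$\text{(V)}\iff\mathcal M1=g\iff\mathcal M^-1=g\iff\mathcal Lg=1.\tag{2.4}$$

Assume (E$^+$). Then $\int\hat f_n=1$ for infinitely many $n$, and the part of this integral removed by the cutoff is exponentially small. Thus $\mathcal Lg=1$, which is (V). Next, let $y\in\partial\Omega$ and let $e$ be an outer normal at $y$. The supporting hyperplane has no mass, because $\bar X_n$ has a density. Hence $K(\theta+se)-se'y\to-\infty$ as $s\to\infty$. The convex conjugate of $K$ is thus infinite at $y$, and lower semicontinuity gives (B).

Conversely, assume (B) and (V). By (2.4), formula (2.1) holds for small $t$. By (B), the sublevel sets of $D(\cdot,\theta)$ are compact, and its only critical point is its minimum. The left-hand side of (2.1) is therefore analytic on $(0,\infty)$, so (2.1) holds for all $t$. It follows that, for every real $s>0$ and every $\theta\in\nabla\varphi(\Omega)$,
$$\int_\Omega e^{s\theta'x}(s/2\pi)^{d/2}g(x)e^{-s\varphi(x)}\,dx=e^{sK(\theta)} .$$
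Thus $\mu(dx)=(2\pi)^{-d/2}ge^{-\varphi}dx$ has cumulant function $K$ and generates an infinitely divisible family. Its means fill $\Omega$, so the family is steep. By uniqueness of Laplace transforms, (1.1) is exact for every $n$. ∎

**Proof of Corollary 2.1.** The first assertion follows from (2.1). For the converse, (B) follows from absolute continuity as above. When the densities are bounded, the density of $\bar X_n$ has an asymptotic expansion $\hat f_n\sum_je_j(x)n^{-j}$, with smooth $e_j$ and $e_0=1$, uniformly on compact subsets of $\Omega$ [6, 16]. Expanding the identity $\mathrm E\,e^{-snD}=(1+s)^{-d/2}$ in powers of $1/n$ gives
$$\sum_{i+j=l}(1+s)^{-i}\mathcal L_i(ge_j)=0,\qquad l\ge1,\ s>0 .$$
The coefficient of $(1+s)^{-l}$ yields $\mathcal L_lg=0$, and (V) follows from (2.4). ∎

### 2.2. Some examples

Our first class consists of the functions
$$\varphi(x)=\sum_{i=1}^d\frac{b_i(x)^2}{2a_i(x)},\qquad \Omega=\{a_1>0,\dots,a_d>0\},\tag{2.5}$$
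where the $a_i$ and $b_i$ are affine. Put $u_i(x):=b_i(x)/a_i(x)$, and let $J(u)$ be the matrix with columns $\nabla b_i-u_i\nabla a_i$. Then
$$\varphi''=J\operatorname{diag}(a_i^{-1})J'\qquad\text{at }u=u(x).$$
Whenever this Hessian is nonsingular, (V) holds. Indeed, set $\theta(u):=\sum_i(u_i\nabla b_i-\tfrac12u_i^2\nabla a_i)$. Then $\theta(u(x))=\nabla\varphi(x)$, and
$$D(x,\theta(u))=\tfrac12\sum_ia_i(x)\{u_i-u_i(x)\}^2 .$$
The Jacobian $\det J(u)$ of $\theta(u)$ is affine in each $u_i$ separately. Its average over the ellipsoid $\{D\le t\}$ is therefore its value at the centre, which proves (V).

In particular, take $a_i=x_i$ and $b=r+Cx$, where all $r_i>0$ and $C$ is a nonnegative matrix with zero diagonal. With $U:=\operatorname{diag}u(x)$ we have $J'=C-U$ and $(U-C)x=r$. The matrix $(U-C)\operatorname{diag}x$ is thus strictly diagonally dominant, hence nonsingular. Condition (B) is clear. So (1.1) is exact in every dimension for
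$$\varphi(x)=\sum_i\frac{\{r_i+(Cx)_i\}^2}{2x_i},\qquad g(x)=\frac{\det(U-C)}{(x_1\cdots x_d)^{1/2}},\qquad x\in(0,\infty)^d.\tag{2.6}$$
These *multitype inverse Gaussian* laws are known. They are the Brownian case of the first passage laws of Chaumont and Marolleau [11], and they describe the total progeny of a multitype Feller diffusion; see also Wang *et al.* [20]. Their saddlepoint exactness does not seem to have been noticed.

The second class is bivariate. It rests on a lemma that will also serve in the classification.

**Lemma 2.1.** *Let $d=2$, and let an open piece of the graph of $K$ have a regular parametrization*
$$X(\rho,\tau)=\rho^2A+\rho\operatorname{Re}(\beta e^{i\tau})+\operatorname{Re}(\gamma e^{2i\tau})+X_0,\tag{2.7}$$
*with $A,X_0\in\mathbb R^3$ and $\beta,\gamma\in\mathbb C^3$. Then $A$ is transversal to the tangent planes of that piece, and (V) holds if and only if $\delta:=\det(A,\beta,\gamma)=0$.*

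**Proof.** Fix a point with parameters $(\rho_0,\tau_0)$, at which $\nabla K=x$. The function $D=D(x,\cdot)$ is affine in $X$ and has a nondegenerate minimum 0 at that point. Hence
$$D=a\{\rho-\operatorname{Re}(\lambda e^{i\tau})\}^2+b\sin^2(\tau-\tau_0)$$
for some $a,b>0$ and $\lambda\in\mathbb C$. The inequality $a>0$ is the transversality of $A$.

The substitution $\rho\mapsto\rho+\operatorname{Re}(\lambda e^{i\tau})$ preserves the form (2.7), with
$$\beta\mapsto\beta+2\lambda A,\qquad\gamma\mapsto\gamma+\tfrac12\lambda\beta+\tfrac12\lambda^2A,\tag{2.8}$$
so it leaves $\delta$ unchanged. The substitution $\tau\mapsto\tau+\tau_0$ replaces $\delta$ by $\delta_0=e^{3i\tau_0}\delta$. After both, $D=a\rho^2+bs^2$ with $s=\sin\tau$.

Projecting along $A$ shows that the area of $\Delta(x,t)$ is, up to a nonzero factor independent of $t$,
$$\int_{D\le t}\det(A,X_\rho,X_\tau)\,d\rho\,d\tau .$$
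Terms that are odd in $\rho$ or in $\tau$ integrate to zero. The rest of the integrand is $c\cos\tau-\operatorname{Im}\delta_0\,\cos3\tau$ for a constant $c$. Since $\cos3\tau\,d\tau=(1-4s^2)\,ds$, the integral equals $c't+c''t^2\operatorname{Im}\delta_0$ with $c''\ne0$. Thus (V) holds exactly when $\operatorname{Im}(e^{3i\tau_0}\delta)=0$ for an interval of values of $\tau_0$, that is, when $\delta=0$. ∎

Now let $r>0$, and let $p_1\ne p_2$ be complex numbers with $\operatorname{Im}p_j\ge0$. On $\Omega=(0,\infty)\times\mathbb R$, put
$$\varphi(x)=\frac{(R_1+R_2)^2}{8x_1},\qquad R_j:=|x_2+ir+p_jx_1| .\tag{2.9}$$
Since $\varphi\ge r^2/(2x_1)$, condition (B) holds.

To compute the Hessian, write $\varphi=x_1H(z)$, where $z=(x_2+ir)/x_1$ ranges over the upper half-plane, $H=L^2/8$, $L=l_1+l_2$ and $l_j=|z+p_j|$. The level curves of the convex function $H$ are ellipses with foci $-p_1$ and $-p_2$, so we call (2.9) the *confocal family*. Let $2\psi<\pi$ be the angle under which the foci are seen from $z$. The gradient of $L$ has length $2\cos\psi$, and $\det L''=\sin^2(2\psi)/(l_1l_2)$. The second derivative of $L$ orthogonally to its gradient is $L\cos^2\psi/(l_1l_2)$. Hence
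$$\det H''=\frac{L^2\cos^2\psi}{4l_1l_2}>0,\qquad\text{where }4l_1l_2\cos^2\psi=L^2-|p_1-p_2|^2 .$$
As $\varphi''=x_1(\partial z/\partial x)'H''(\partial z/\partial x)$, the Hessian of $\varphi$ is positive definite, and
$$g(x)=\frac{r\,(R_1+R_2)\{(R_1+R_2)^2-|p_1-p_2|^2x_1^2\}^{1/2}}{4x_1^2R_1R_2}.\tag{2.10}$$

It remains to check (V). For $\zeta\in\mathbb C$ and $a>0$, maximizing first in $\rho$ and then in $\tau$ gives
$$\begin{aligned}\Psi(\zeta,a)&:=\max_{\rho,\tau}\Big\{\rho\operatorname{Re}(\zeta e^{-i\tau})-\frac a2(\rho^2-\sin^2\tau)\Big\}\\&=\frac{|\zeta|^2+a^2+|\zeta^2-a^2|}{4a}=\frac{(|\zeta-a|+|\zeta+a|)^2}{8a}.\end{aligned}\tag{2.11}$$
With $q=(p_1-p_2)/2$, the function (2.9) equals $\Psi(\zeta,a)$ for
$$\zeta=\bar q\{x_2+ir+\tfrac12(p_1+p_2)x_1\},\qquad a=|q|^2x_1 .$$
The functions $\operatorname{Re}\zeta$, $\operatorname{Im}\zeta$ and $a$ form a basis of the affine functions of $x$. By the envelope theorem, the graph of $K$ is therefore an invertible linear image of a piece of the surface
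$$\big(\rho\cos\tau,\ \rho\sin\tau,\ \rho^2-\sin^2\tau\big).\tag{2.12}$$
Here $\gamma$ is a multiple of $A$, so Lemma 2.1 gives (V). The confocal family thus satisfies (E$^+$).

## 3. The bivariate setup

### 3.1. Four solutions, and no more

In the plane, the examples of Section 2.2 turn out to be the only ones.

**Proposition 3.1.** *A bivariate family satisfies (E$^+$) if and only if, after an affine change of $x$ and up to an affine function, its rate function is one of the following.*

*(a) Normal: $\varphi=(x_1^2+x_2^2)/2$ on $\mathbb R^2$.*

*(b) Normal mixture over an inverse Gaussian:*
$$\varphi=\frac{r^2}{2x_1}+\frac{x_2^2}{2(\alpha_0+\alpha_1x_1)}\quad\text{on }(0,\infty)\times\mathbb R,$$
*where $r>0$, $\alpha_0,\alpha_1\ge0$ and $\alpha_0+\alpha_1>0$.*

*(c) Two-type inverse Gaussian:*
$$\varphi=\frac{(r_1+c_1x_2)^2}{2x_1}+\frac{(r_2+c_2x_1)^2}{2x_2}\quad\text{on }(0,\infty)^2,$$
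*where $r_j,c_j\ge0$ and $r_1r_2+r_1c_2+r_2c_1>0$.*

*(d) Confocal: the function (2.9) on $(0,\infty)\times\mathbb R$.*

Combined with Corollary 2.1, this has the following consequence.

**Corollary 3.1.** *In a bivariate family with bounded densities, $2nD(\bar X_n,\theta)$ is $\chi_2^2$ for all $n$ and $\theta$ if and only if the family is of one of the types (a)–(d).*

The first step towards Proposition 3.1 also applies to the renormalized approximation.

**Proposition 3.2.** *If a bivariate family satisfies (E), then $\nabla\varphi$, and hence the variance function $(\varphi'')^{-1}$, is an algebraic function of the mean. Under (E$^+$), $\varphi$ and $K$ are algebraic as well.*

We use three classical theorems.

- **Maschke–Pick–Berwald** [18]. If $K''$ is positive definite and the cubic form $K'''$ is everywhere divisible by the quadratic form $K''$, then the graph of $K$ lies on a quadric.
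- **Deligne** [14, Théorème 4.1.1]. For a nonconstant morphism from a smooth complex projective surface $Y$ to $\mathbb P^1$, every monodromy-invariant rational cohomology class of a general fibre is the restriction of a class on $Y$.
- **Kronecker–Castelnuovo** [10]. An irreducible surface in complex $\mathbb P^3$ with a two-dimensional family of reducible plane sections is either ruled or a Steiner surface. The latter means the image of $\mathbb P^2$ under a birational morphism given by four quadratic forms.

**Proof of Proposition 3.2.** If $K'''$ is everywhere divisible by $K''$, the graph of $K$ lies on a quadric and the conclusions hold. Otherwise, choose affine coordinates so that divisibility fails at the mean $x=0$, and the covariance matrix there is the identity. Put
$$z=(x_1+ix_2)/\sqrt2,\qquad w=(x_1-ix_2)/\sqrt2 .$$
The failure of divisibility means that the third cumulant $\kappa$ of $z(X)$, at that mean, is nonzero.

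*Step 1: a space of functions.* Under (E), the series $\mathcal Lg$ has constant coefficients. Define $\mathcal Pf:=\mathcal L(gf)/\mathcal Lg$, viewed as a function of the mean. This is the expansion of $\mathrm Ef(\bar X_n)$ in powers of $h=1/n$. If $\kappa_j(m)$ denotes the $j$th cumulant tensor at mean $m$, it is given by
$$\mathcal Pf(x)=\exp\Big\{\sum_{j\ge2}\frac{h^{j-1}}{j!}\kappa_j(m)[\partial_x,\dots,\partial_x]\Big\}f(x)\Big|_{m=x}.\tag{3.1}$$
Let $N_k$ be the complex vector space of all $f=\sum_{j\le k}h^jf_j$, with $f_j$ analytic germs at 0, such that $\mathcal Pf$ is also a polynomial of degree at most $k$ in $h$. Clearly $1\in N_0$.

By (2.3), the operators $x_i$ and $V_if:=\varphi_if-hg^{-1}\partial_{x_i}(gf)$ satisfy
$$\mathcal Px_i=(x_i+h\partial_{\theta_i})\mathcal P,\qquad\mathcal PV_i=\varphi_i\mathcal P .$$
Under (E$^+$), differentiation with respect to $h$ also gives
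$$\mathcal P(\varphi+h^2\partial_h)=(\varphi+h+h\theta'\partial_\theta+h^2\partial_h)\mathcal P .$$
All these operators map $N_k$ into $N_{k+1}$. Modulo $h$, they are multiplication by $x_i$, $\varphi_i$ and $\varphi$.

Let $\mathcal R_k$ be the space of functions that are polynomials of degree at most $k$ in $x_1,x_2,\varphi_1,\varphi_2$, and also in $\varphi$ if (E$^+$) holds. Every element of $\mathcal R_k$ is the coefficient of $h^0$ in some element of $N_k$. Multiplying by $1,h,\dots,h^k$, we obtain
$$\dim N_{2k}\ge(k+1)\dim\mathcal R_k .$$
We show below that $\dim N_k=O(k^3)$. Then $\dim\mathcal R_k=O(k^2)$, so the field generated by these functions has transcendence degree two. As $K=\theta'x-\varphi$, this proves the proposition.

*Step 2: a bigrading.* Give the monomial $h^bw^az^e$ the bidegree $(\ell,\ell')=(a+b,e+b)$ and the weight $\ell+\ell'$. Put
$$\lambda:=\ell+2\ell',\qquad\lambda':=2\ell+\ell' .$$
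There are $O(k^3)$ monomials of weight at most $11k+3$. It therefore suffices to show that one of them occurs in the Taylor series of every nonzero $f\in N_k$.

Expand the cumulants in (3.1) at 0. The exponent becomes a sum of multiples of $h^{p+q-1}w^\beta z^\alpha\partial_z^p\partial_w^q$ with $p+q\ge2$, all derivatives acting on $f$ only. Such a term shifts bidegrees by
$$(p-1+\beta,\ q-1+\alpha).$$
The covariance at 0 contributes $h\partial_z\partial_w$, whose shift is $(0,0)$. Every other shift has both entries at least $-1$ and sum at least 1. Hence $\mathcal P$ decreases neither $\lambda$ nor $\lambda'$, and the part of $\mathcal P$ that preserves both is $\mathcal P_0=e^{h\partial_z\partial_w}$.

The only nonzero shift that preserves $\lambda$ is $(2,-1)$. It arises from $hw\partial_z^2$ and $h^2\partial_z^3$. The coefficient of $w$ in the Taylor series of $\operatorname{Var}z(X)$ is $\kappa$. Consequently, the part of $\mathcal P$ that preserves $\lambda$ is
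$$\mathcal P_1=\exp\big(\tfrac\kappa2hw\partial_z^2+\tfrac\kappa6h^2\partial_z^3\big)\,e^{h\partial_z\partial_w}.$$

We shall use the following fact twice. If $c\neq0$ and $p,q$ are polynomials of degree at most $k$, then
$$e^{ct}p(t)-q(t)=O(t^{2k+2})\quad\text{implies}\quad p=0.\tag{3.2}$$
Indeed, differentiating $k+1$ times shows that the polynomial $(c+d/dt)^{k+1}p$ is $O(t^{k+1})$, hence zero.

Let $0\ne f\in N_k$. Call a bidegree occurring in $f$ *minimal* if it is minimal for the componentwise order on $(\lambda,\lambda')$. At a minimal bidegree, the component of $\mathcal Pf$ is $\mathcal P_0$ applied to the component of $f$. Write the latter as
$$\sum_bc_bh^b\frac{w^{\ell-b}z^{\ell'-b}}{(\ell-b)!\,(\ell'-b)!}.$$
Then $\mathcal P_0$ multiplies $\sum_bc_bt^b$ by $e^t$, modulo $t^{\min(\ell,\ell')+1}$. By (3.2),
$$\min(\ell,\ell')\le2k\quad\text{at every minimal bidegree.}\tag{3.3}$$

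*Step 3: bounding the weight.* Let $M$ be the least weight occurring in $f$, and suppose that $M>11k+3$. A bidegree of weight $M$ is minimal. Exchanging $z$ and $w$ if necessary, we may assume that one such bidegree has $\ell\le2k$. It lies in the region $\lambda'\le M+9k+3$.

Among the bidegrees of $f$ in that region, let $\lambda_0\le2M$ be the least value of $\lambda$, and let $(\ell_0,\ell_0')$ attain it with the least $\ell$. This bidegree is minimal. Its weight is at least $M$, so $\ell_0\le9k+3$ and $\ell_0'>2k$. By (3.3), $\ell_0\le2k$, and hence $\lambda_0\ge2M-2k$.

Consider the bidegrees with $\lambda=\lambda_0$ and $\ell\le6k+2$. They satisfy
$$\lambda'=\tfrac12(\lambda_0+3\ell)\le M+9k+3,\qquad \ell'-\ell=\tfrac12(\lambda_0-3\ell)\ge0 .$$
By the first inequality, $\mathcal Pf$ agrees in these bidegrees with $\mathcal P_1f^*$, where $f^*$ is the part of $f$ with $\lambda=\lambda_0$.

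On the line $\lambda=\lambda_0$, the exponent $e$ is determined by $a$ and $b$. Encode $h^bw^az^e/e!$ as $h^bw^a$. By the second inequality, $\partial_z$ then acts as 1 in the bidegrees considered. Thus $f^*$ becomes a polynomial $F(w,h)$ of lowest total degree $\ell_0$, and
$$e^{\kappa(hw/2+h^2/6)}F(w+h,h)\equiv G(w,h).$$
Here $F$ and $G$ have degree at most $k$ in $h$, and $\equiv$ denotes equality up to total degree $6k+2$.

Put $v=w+h$. The exponent equals $\kappa(v^2+vw-2w^2)/6$, so
$$e^{\kappa vw/6}\tilde F\equiv\tilde G,\qquad\tilde F:=e^{\kappa v^2/6}F(v,v-w),\qquad\tilde G:=e^{\kappa w^2/3}G(w,v-w).$$
The series $\tilde F$ has degree at most $k$ in $w$, and $\tilde G$ has degree at most $k$ in $v$. Choose a monomial $v^iw^j$ of $\tilde F$ with $i+j=\ell_0\le2k$. Keep only the terms whose degree in $v$ minus degree in $w$ equals $i-j$, divide by $v^{i-j}$ or $w^{j-i}$, and set $t=vw$. The result is
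$$e^{\kappa t/6}p(t)-q(t)=O(t^{2k+2}),$$
with $p\ne0$ and both $p$ and $q$ of degree at most $k$. This contradicts (3.2). ∎

The next lemma identifies the algebraic surface.

**Lemma 3.1.** *Under (E$^+$), an open piece of the graph of $K$ has a regular parametrization*
$$(\theta_1,\theta_2,K)=(Q_1,Q_2,Q_3)/Q_0$$
*by an open subset of the real projective plane, where $Q_0,\dots,Q_3$ are linearly independent real quadratic forms in three variables.*

**Proof.** By Proposition 3.2, the graph lies on an irreducible surface $S$ in complex $\mathbb P^3$, defined over $\mathbb R$. Let $o$ be a point of the graph at which $S$ is smooth, and let $x$ be the gradient of $K$ there. We claim that the section of $S$ by its tangent plane at $o$ is reducible.

Regard $D=K-x'\theta+\varphi(x)$ as a rational function on $S$. Choose a smooth projective surface $Y$ and a birational morphism $Y\to S$, an isomorphism over a neighbourhood of $o$, such that $D$ becomes a morphism $Y\to\mathbb P^1$. Let $Y_t$ be its fibre over $t$, and $Y_t^0$ the part of that fibre lying over affine space. Outside a finite set of values of $t$, the pairs $(Y_t,Y_t^0)$ form a locally trivial family of smooth curves, and $Y_t^0$ is the normalization of the affine plane section $\{D=t\}$. For small $t>0$, the boundary of $\Delta(x,t)$ defines a cycle $\delta_t$ on $Y_t^0$, which bounds a disc in $Y$.

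*The cycle is invariant.* Since $\mathcal M1=g$, (2.3) shows that $\mathcal MF$ is a polynomial in $h$ for every polynomial $F(\theta)$. By (2.2) and Green's formula, the period over $\delta_t$ of any polynomial form $F_1d\theta_1+F_2d\theta_2$ is a polynomial in $t$. These periods are therefore unchanged by monodromy.

Polynomial forms span $H^1(Y_t^0,\mathbb C)$. To see this, represent a class on this smooth affine curve by a regular algebraic form. Subtracting an exact form, we can make it vanish to arbitrarily high order above the singular points of the plane section. It then equals $F_1d\theta_1+F_2d\theta_2$, with regular functions $F_j$ that also vanish to high order there. Such functions lie in the conductor, so they are polynomials in $\theta$. Hence the homology class of $\delta_t$ is monodromy-invariant on $Y_t^0$, and so also on $Y_t$.

*The cycle is null-homologous.* By Deligne's theorem and the Hodge decomposition, the Poincaré dual of $\delta_t$ on $Y_t$ is the restriction of $\omega+\bar\omega$, where $\omega$ is a closed holomorphic 1-form on $Y$. As $\delta_t$ bounds in $Y$,
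$$\int_{Y_t}\bar\omega\wedge\omega=\pm\oint_{\delta_t}\omega=0 .$$
So $\omega$ vanishes on $Y_t$, and $\delta_t$ is null-homologous there.

*The tangent section is reducible.* In suitable complex coordinates near $o$ we have $D=vw$, and $\delta_t$ is the core of the annulus $vw=t$. Suppose that the two branches of $vw=0$ lie on the same irreducible component of $Y_0$. They can then be joined by a path in that component which stays away from $o$ and from all other critical points of $D$. For small $t$, this path can be moved to $Y_t$ and closed up across the annulus. The resulting loop meets $\delta_t$ transversally exactly once, which is impossible for a null-homologous cycle. This proves the claim.

Since $K''$ is nonsingular, the tangent planes form a two-dimensional family. By the Kronecker–Castelnuovo theorem, $S$ is ruled or a Steiner surface.

If $S$ is ruled, both $K''$ and $K'''$ vanish on the direction of the ruling, which is not real, and on its conjugate. So $K''$ divides $K'''$, and $S$ is a quadric. Projection from a smooth real point then gives the required parametrization.

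If $S$ is a Steiner surface, complex conjugation lifts to an antiholomorphic involution of its normalization $\mathbb P^2$. In suitable coordinates this is the standard conjugation, so the four forms can be taken real. A general real point of $S$ has a single preimage, which is real.

In both cases the forms are independent, because $S$ is not a plane. ∎

**Proof of Proposition 3.1.** Types (a)–(c) are of the form (2.5) and satisfy (B). Their Hessians are nonsingular: $|\det J|$ equals $1$ in (a), $r/x_1$ in (b), and
$$(r_1r_2+r_1c_2x_1+r_2c_1x_2)/(x_1x_2)\tag{3.4}$$
in (c). Together with the treatment of (d) in Section 2.2, this proves sufficiency.

Conversely, assume (E$^+$). Take the forms of Lemma 3.1, with signs chosen so that $Q_0>0$ on the parameter set, and put
$$Q^x:=Q_3-x_1Q_1-x_2Q_2+\varphi(x)Q_0,\qquad x\in\Omega .$$
For $x$ in an open set, $Q^x=Q_0D$ has a nondegenerate local minimum 0 in the projective plane. It is thus positive semidefinite of rank two. By analyticity, $\det Q^x=0$ on all of $\Omega$.

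The rank drops below two at only finitely many points. Indeed, the linear forms whose squares lie in the span of $Q_0,\dots,Q_3$ are the common zeros of two independent quadratic equations. If there were infinitely many up to scale, they would include a pencil. The span would then contain all quadratic forms in two variables, so the graph would lie on a quadric of rank three. This contradicts the nonsingularity of $K''$.

The complement of a finite set in $\Omega$ is connected, so $Q^x$ is positive semidefinite for all $x\in\Omega$. The convex set
$$\{(x,y):Q_3-x_1Q_1-x_2Q_2+yQ_0\text{ is positive semidefinite}\}$$
contains the graph of $\varphi$. By (B), it contains the whole epigraph. Letting $y\to\infty$ shows that $Q_0$ is positive semidefinite. We distinguish cases according to its rank.

*Rank three.* Let $u\neq0$ be in the kernel of $Q^x$. The function $y\mapsto Q^y(u)$ is minimal at $y=x$, so
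$$\nabla\varphi(x)=(Q_1(u),Q_2(u))/Q_0(u).$$
Hence $\Theta$ is bounded, and $\int_\Omega g^2=\operatorname{vol}\Theta<\infty$. For fixed $\theta$, the convex function $D(\cdot,\theta)$ grows at least linearly, so $\{D\le t\}$ has area at most $C^2t^2$ for large $t$. By (2.1) and the Cauchy–Schwarz inequality,
$$2\pi(t-t_0)=\int_{t_0<D\le t}g\le Ct\Big(\int_{D>t_0}g^2\Big)^{1/2}.$$
Letting $t\to\infty$ and then $t_0\to\infty$ gives a contradiction.

*Rank one.* Here $\theta$ and $K$ are polynomials of degree at most two in affine coordinates $u=(u_1,u_2)$. Fix one mean $x$ in the open set above, and choose these coordinates so that $D(x,\theta(u))=|u|^2$. Write the quadratic part of $\theta(u)$ as
$$T_{11}u_1^2+T_{12}u_1u_2+T_{22}u_2^2,\qquad T_{ij}\in\mathbb R^2 .$$
Integrate the Jacobian of $\theta(u)$ over $|u|^2\le t$. The coefficient of $t^2$ is a nonzero multiple of $\det(T_{11}-T_{22},T_{12})$, and it vanishes by (V). So the trace-free quadratic parts of $\theta_1$ and $\theta_2$ are linearly dependent. A rotation of $u$ removes the term $u_1u_2$ from both, and hence from $K$.

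For variable $x$, the function $x'\theta(u)-K(\theta(u))$ now equals $\sum_i(b_iu_i-a_iu_i^2/2)$ plus an affine function of $x$, with $a_i$ and $b_i$ affine in $x$. It has a nondegenerate local maximum with value $\varphi(x)$. Thus $a_i>0$ and $\varphi$ has the form (2.5) on an open set.

As the Hessian is nonsingular, $b_i$ is not a multiple of $a_i$. So (2.5) is unbounded near every boundary point of $\{a_1>0,a_2>0\}$, and $\Omega$ is contained in that set. By (B), it equals that set. Adding a multiple of $a_i$ to $b_i$ changes $\varphi$ only by an affine function. There are three possibilities.

1. Both $a_i$ are constant. This gives (a).

2. The gradients of the $a_i$ span a line. We may take $a_1=x_1$, with $x_1=0$ bounding $\Omega$, and $a_2=\alpha_0+\alpha_1x_1$ with $\alpha_0\ge0$.

   Suppose that $\alpha_0>0$. By (B), $b_1$ has no zero on the line $x_1=0$, so we may take $b_1=r>0$. By nonsingularity, $b_2$ can serve as the coordinate $x_2$. If $\alpha_1<0$, then (B) fails at $(-\alpha_0/\alpha_1,0)$. This gives (b).

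   Suppose that $\alpha_0=0$. Then $\varphi=|b(x_2)|^2/(2x_1)$ for an affine map $b:\mathbb R\to\mathbb R^2$. It is nonconstant by nonsingularity, and has no zero by (B). An affine change of $x_2$ gives $|b|^2=r^2+x_2^2$, which is again (b).

3. The gradients are independent. We may take $a_i=x_i$, $b_1=r_1+c_1x_2$ and $b_2=r_2+c_2x_1$. By (B), $b_i$ has no zero on the open edge $x_i=0$ of $\Omega$. After changes of sign, all $r_j$ and $c_j$ are therefore nonnegative. Nonsingularity and (3.4) give (c).

*Rank two.* Take $Q_0=u_1^2+u_2^2$ and $u=(\cos\tau,\sin\tau,\rho)$. The parametrization then has the form (2.7), and Lemma 2.1 gives $\det(A,\beta,\gamma)=0$. Since $A$ is transversal to the surface, $\beta$ is not a multiple of $A$. By (2.8), we may thus arrange that $\gamma=\epsilon A$ for some $\epsilon\in\mathbb C$. Transversality now shows that $A$, $\operatorname{Re}\beta$ and $\operatorname{Im}\beta$ are independent. In suitable affine coordinates, the surface is
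$$\big(\rho\cos\tau,\ \rho\sin\tau,\ \rho^2+\operatorname{Re}(\epsilon e^{2i\tau})\big).$$
If $\epsilon=0$, this is a paraboloid. It has a polynomial parametrization of degree two, so the argument for rank one applies.

If $\epsilon\neq0$, a rotation, a scaling and a translation reduce the surface to (2.12). A nondegenerate local maximum of the expression in (2.11) requires $a>0$, and is its global maximum. Hence, on an open set and up to an affine function, $\varphi=\Psi(\zeta,a)$, where $\operatorname{Re}\zeta$, $\operatorname{Im}\zeta$ and $a$ form a basis of the affine functions of $x$.

On $\{a>0\}$, the function $\Psi(\zeta,a)$ is continuous, and it is analytic except at two points at most. It tends to infinity on the boundary, because $\zeta$ and $a$ have no common zero. By (B), $\Omega=\{a>0\}$, and $\varphi=\Psi(\zeta,a)$ throughout $\Omega$.

Where $\zeta/a\in[-1,1]$, we have $\Psi=a/2$. Since $\varphi$ is not affine on any segment, the open set of values of $\zeta/a$ must avoid $[-1,1]$. In particular, $a$ is not constant. We can therefore choose coordinates in which
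$$a=x_1,\qquad\zeta=e^{i\eta}(x_2+ir+px_1),$$
with $\eta$ real, $r>0$ and $p$ complex. This is (2.9) with $p_{1,2}=p\pm e^{-i\eta}$. Finally, $(x_2+ir)/x_1$ covers the upper half-plane and must avoid the segment $[-p_1,-p_2]$. So $\operatorname{Im}p_j\ge0$, which gives (d). ∎

### 3.2. Further examples

Types (a) and (b) are recursive in the sense of [5]. So is type (c) when $c_1c_2=0$: for $c_1=0$, the variable $X_1$ is inverse Gaussian, and so is $X_2$ given $X_1$. When $c_1c_2>0$, each of the two types feeds the other. Type (d) is further removed from the recursive scheme, since its rate function is not even rational.

The confocal family nevertheless has a simple stochastic description. Take $p_1=1$ and $p_2=-1$, and put
$$\frac{x_2+ir}{x_1}=\cosh(\sigma+i\tau),\qquad W=\frac{r\sinh\sigma}{\sin\tau},\qquad\sigma>0,\ 0<\tau<\pi .$$
From (2.9) and (2.10), we get $\varphi-x_1/2=W/2$ and $g\,dx=dW\,d\tau$. The family is thus generated by the probability law under which $W$ is $\chi^2_2$ and $\tau$ is independent and uniform. In terms of independent standard normal variables $Z_1$ and $Z_2$, this is the law of
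$$X_1=\frac{r^2}{Z_1^2},\qquad X_2=Z_2\Big(X_1+\frac{X_1^2}{Z_1^2+Z_2^2}\Big)^{1/2}.$$
Dropping the second term under the square root gives the familiar normal–inverse Gaussian pair of type (b).

Our last example shows that renormalization admits further families which are not built recursively from the observed coordinates. For $c>0$, let
$$K(\theta)=-2c\log\sum_{i=1}^d(-2\theta_i)^{1/2},\qquad\theta\in(-\infty,0)^d .$$
The density $s(2\pi y^3)^{-1/2}e^{-s^2/(2y)}$ has Laplace transform $e^{-s\sqrt{-2\theta}}$. Mixing a product of $d$ such densities over $s^{2cn-1}ds/\Gamma(2cn)$ shows that $e^{nK}$ is the Laplace transform of a multiple of
$$\prod_ix_i^{-3/2}\Big(\sum_ix_i^{-1}\Big)^{-cn-d/2}.$$
Direct calculation gives $\varphi=c\log\sum_ix_i^{-1}$ up to a constant, and $g\propto\prod_ix_i^{-3/2}(\sum_ix_i^{-1})^{-d/2}$. Hence (E) holds. For $d=2$, the gradient of $\varphi$ is algebraic but $\varphi$ is not, so the distinction between the two parts of Proposition 3.2 is needed.

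## 4. Final comments

The saddlepoint approximation (1.1) is exact for precisely four types of bivariate exponential families. Exactness for infinitely many sample sizes implies exactness for all of them, together with infinite divisibility and exactly chi-square likelihood ratios. Two phenomena have no univariate counterpart: mutual feedback between inverse Gaussian components, and the confocal family.

Two questions remain open. The first is the complete bivariate list when renormalization is allowed. Proposition 3.2 confines it to algebraic variance functions, but the graph of $K$ may then be transcendental, and Lemma 3.1 no longer applies. The second is the classification for $d\ge3$, where Proposition 2.1 and the examples (2.6) remain valid.
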